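\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Cfr}{\mathfrak C}
\newcommand{\Ifr}{\mathfrak I}
\newcommand{\Nfr}{\mathfrak N}

\title{\bf\Large Complete Spectral Intersection Theorems\\ for $t$-Intersecting Families}
\author{Claude}
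\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu, Feng, Lu and Lu proved that, for $n\ge100\cdot2^kk^7$, the
adjacency-tensor spectral radius of a nontrivial $t$-intersecting
$k$-uniform family is largest for the Hilton--Milner family or the first
Frankl family.

We solve this extremal problem for all $n$, $k$ and $t$. Whenever $n>2k-t$,
every nontrivial $t$-intersecting family of maximum spectral radius is
isomorphic to the Hilton--Milner family or to a Frankl family. If trivial
families are admitted, every maximizer is a Frankl family. Thus both
complete intersection theorems of Ahlswede and Khachatrian have spectral
versions, and these hold for the $p$-spectral radius for all $p\ge k$.

In particular, the theorem of Bu, Feng, Lu and Lu is valid for all
$n>(t+1)(k-t+1)$. For $t=1$ this range is exact. For $t\ge2$ we show that the
true threshold is
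\[
 \Bigl(\frac12+O\Bigl(\frac{\log t}{k}\Bigr)\Bigr)(t+3)(k-t+1).
\]
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. A \textit{$k$-graph}
is a family $\Fcal\subseteq\binom{[n]}k$ of $k$-subsets of $[n]$, called
\textit{edges}. It is \textit{$t$-intersecting} if any two edges share at
least $t$ vertices. Such a family is \textit{trivial} if some $t$ vertices
lie in all its edges, and \textit{nontrivial} otherwise. For $n\le2k-t$ all
of $\binom{[n]}k$ is $t$-intersecting, so we assume throughout that
\[
 1\le t<k\qquad\text{and}\qquad n>2k-t .
\]

By the theorems of Erd\H{o}s, Ko and Rado \cite{EKR} and Wilson
\cite{Wilson}, the largest $t$-intersecting families are trivial in the
\textit{Wilson range} $n>(t+1)(k-t+1)$. The largest nontrivial ones were
found by Hilton and Milner \cite{HM} for $t=1$, and by Frankl \cite{Frankl}
for large $n$. Ahlswede and Khachatrian settled both problems for all
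parameters, in terms of the following constructions.

\begin{definition}
The \textit{Frankl families} and the \textit{Hilton--Milner family} are
\begin{align*}
 \Acal_r&=\Bigl\{F\in\tbinom{[n]}k:|F\cap[t+2r]|\ge t+r\Bigr\}
 \qquad(0\le r\le k-t),\\
 \Hcal&=\Bigl\{F\in\tbinom{[n]}k:[t]\subseteq F,\
 F\cap[t+1,k+1]\ne\emptyset\Bigr\}
 \cup\bigl\{[k+1]\setminus\{v\}:v\in[t]\bigr\}.
\end{align*}
All are $t$-intersecting, and only the full $t$-star $\Acal_0$ is trivial.
\end{definition}

\begin{theorem}[Ahlswede--Khachatrian \cite{AKnon,AK}]\label{thm:AK}
Every $t$-intersecting $\Fcal\subseteq\binom{[n]}k$ satisfies
$|\Fcal|\le\max_r|\Acal_r|$. If $\Fcal$ is nontrivial and $n>(t+1)(k-t+1)$,
then $|\Fcal|\le\max\{|\Acal_1|,|\Hcal|\}$.
\end{theorem}

In the spectral versions of these problems, edges are counted with optimally
chosen vertex weights. The \textit{$p$-spectral radius} of a $k$-graph,
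introduced in \cite{KLM}, is
\begin{equation}\label{eq:rho}
 \rho_p(\Fcal)=k\max\Bigl\{\sum_{F\in\Fcal}\prod_{v\in F}x_v:\
 x_v\ge0,\ \sum_{v=1}^nx_v^p=1\Bigr\}.
\end{equation}
Here $\rho=\rho_k$ is the spectral radius of the adjacency tensor \cite{CD}.
Keevash, Lenz and Mubayi \cite{KLM} showed that $\Acal_0$ maximizes $\rho_p$
for $p>1$ and large $n$, and asked what happens for all $n$. Cao, Lu and
Zhang determined the maximizers of $\rho$ for $t=1$. For $t\ge2$ they decided
exactly when the star is a maximizer.

\begin{theorem}[Cao--Lu--Zhang \cite{CLZ}]
For $t\ge2$, the family $\Acal_0$ maximizes $\rho$ among $t$-intersecting
$k$-graphs if and only if $\rho(\Acal_0)\ge\rho(\Acal_1)$.
\end{theorem}

They left open whether, in the remaining range, some family can exceed all
Frankl families, and they proposed a spectral complete intersection
conjecture.

Much less is known for nontrivial families. Fang, Gao and Chang \cite{FGC}
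treated $k=3$, $t=1$ and large $n$. The best general result we know of
requires $n$ to be exponential in $k$.

\begin{theorem}[Bu--Feng--Lu--Lu \cite{BFLL}]\label{thm:BFLL}
Let $t\le k-2$ and $n\ge100\cdot2^kk^7$. Every nontrivial $t$-intersecting
$\Fcal\subseteq\binom{[n]}k$ satisfies
$\rho(\Fcal)\le\max\{\rho(\Acal_1),\rho(\Hcal)\}$, and equality forces
$\Fcal\cong\Acal_1$ or $\Fcal\cong\Hcal$.
\end{theorem}

They also determined which of the two families is better as $n\to\infty$.
These results leave the following problem.

\begin{problem}\label{prob}
For all $n,k,t$, find the $k$-graphs of maximum spectral radius among the
nontrivial $t$-intersecting families, and among all $t$-intersecting
families.
\end{problem}

Our main theorem answers both parts of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let $1\le t<k$ and $n>2k-t$, let $p\ge k$ be real, and let
$\Fcal\subseteq\binom{[n]}k$ be $t$-intersecting.
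\begin{itemize}
\item[\rm(i)] If $\Fcal$ is nontrivial, then
$\rho_p(\Fcal)\le\max\{\rho_p(\Hcal),\rho_p(\Acal_1),\ldots,
\rho_p(\Acal_{k-t})\}$.
\item[\rm(ii)] In all cases,
$\rho_p(\Fcal)\le\max\{\rho_p(\Acal_0),\rho_p(\Acal_1),\ldots,
\rho_p(\Acal_{k-t})\}$.
\end{itemize}
In each part, equality holds exactly when $\Fcal$ is isomorphic to a listed
family that attains the maximum.
\end{theorem}

We also locate the range in which the two candidates of
Theorem~\ref{thm:BFLL} suffice.

\begin{theorem}\label{thm:range}
Let $1\le t\le k-2$ and $p\ge k$.
\begin{itemize}
\item[\rm(i)] Suppose that $t=1$ and $n>2k$, or that $t\ge2$ and
\begin{equation}\label{eq:upper}
 n>t+3+(k-t-1)\Bigl(\frac{t+3}2\Bigr)^{k/(k-1)}.
\end{equation}
Then every nontrivial $t$-intersecting $\Fcal\subseteq\binom{[n]}k$ satisfies
\begin{equation}\label{eq:HMF}
 \rho_p(\Fcal)\le\max\{\rho_p(\Acal_1),\rho_p(\Hcal)\},
\end{equation}
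and equality forces $\Fcal\cong\Acal_1$ or $\Fcal\cong\Hcal$. The hypothesis
holds whenever $n>(t+1)(k-t+1)$.
\item[\rm(ii)] Suppose that $t=1$ and $n=2k$, or that $t\ge2$ and
\begin{equation}\label{eq:lower}
 2k-t<n<k+2+\tfrac12(k-t-1)(t+1)^{k/(k+1)}.
\end{equation}
Then some $\Acal_r$ with $r\ge2$ violates \eqref{eq:HMF}.
\end{itemize}
\end{theorem}

The right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} both equal
$\bigl(\frac12+O(\frac{\log t}k)\bigr)(t+3)(k-t+1)$. Hence \eqref{eq:upper}
is asymptotically sharp as $k\to\infty$, uniformly in $t\ge2$.

The proof starts from two operations of Ahlswede and Khachatrian: the
generating-set exchange \cite{AKnon,AK} and pushing--pulling \cite{AKpush};
see also Filmus \cite{Filmus}. With vertex weights, such an operation can
lower the spectral radius, as pointed out in \cite{CLZ}. We add two
ingredients. First, the eigenvalue equations of an extremal family bound the
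two weight ratios that distort the operations. Second, we analyse the two
operations jointly, on a common partition of $\binom{[n]}k$, and show that
the distortion cannot defeat both. We also borrow the tail symmetrization of
\cite{CLZ}, and its use of a theorem of Bai and Lu at the smallest value of
$n$.

Section~\ref{sec:prelim} contains the spectral tools, and
Section~\ref{sec:structure} describes the boundaries of an extremal family.
Both theorems are proved in Section~\ref{sec:proof}. Two numerical estimates
are verified in Appendix~\ref{app}.

\section{Spectral preliminaries}\label{sec:prelim}

Fix $p\ge k$ and put
\[
 D=n-2k+t-1\ge0 .
\]
We abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$. Given a
nonnegative vector $x$ and a $k$-graph $\Gcal$, let
\[
 W(\Gcal)=\sum_{F\in\Gcal}\prod_{v\in F}x_v,
 \qquad \Gcal[v]=\{F\in\Gcal:v\in F\}.
\]
We call $W(\Gcal)$ the \textit{weight} of $\Gcal$. A vector attaining the
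maximum in \eqref{eq:rho} is \textit{optimal}.

If $\Gcal$ is invariant under the transposition $(v\,w)$ and $x_v\ge x_w$,
then
\begin{equation}\label{eq:twin}
 x_wW(\Gcal[v])\le x_vW(\Gcal[w]).
\end{equation}
Indeed, the edges containing exactly one of $v,w$ contribute equally to the
two sides, and those containing both contribute at least as much to the right
as to the left. The following facts are standard.

\begin{lemma}\label{lem:optimal}
Let $x$ be optimal for a nonempty intersecting $k$-graph $\Gcal$. Then
\begin{equation}\label{eq:eigen}
 W(\Gcal[v])=\rho_p(\Gcal)\,x_v^p\qquad\text{for all }v\in[n].
\end{equation}
Moreover, $x_v>0$ if and only if $v$ lies in an edge, and $x_v=x_w$ whenever
$(v\,w)$ preserves $\Gcal$.
\end{lemma}

\begin{proof}
Lagrange multipliers on the support of $x$ give $W(\Gcal[v])=\mu x_v^p$ for
some $\mu$. This also holds when $x_v=0$. Summing over $v$ gives
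$\mu=\rho_p(\Gcal)$. In particular, isolated vertices have coordinate $0$.

Suppose that the set $Z$ of nonisolated vertices with coordinate $0$ is
nonempty, and let $F$ be an edge meeting $Z$. Since $F$ meets an edge of
positive weight, $|F\cap Z|\le k-1$. Raising the coordinates in $Z$ to
$\varepsilon$ gains weight $\Omega(\varepsilon^{k-1})$, while renormalizing
loses only $O(\varepsilon^p)$. For small $\varepsilon$ this contradicts
optimality.

Finally, let $(v\,w)$ preserve $\Gcal$, with $x_v\ge x_w$. Either both
vertices are isolated, or $x_w>0$ and \eqref{eq:twin} gives
$x_wx_v^p\le x_vx_w^p$. In both cases $x_v=x_w$.
\end{proof}

The next result is needed only when $D=0$.

\begin{lemma}[Bai--Lu \cite{BL}]\label{lem:BL}
Let $m\ge k$ be an integer and let $\Gcal$ be a $k$-graph with at most
$\binom mk$ edges. Then $\rho(\Gcal)\le\binom{m-1}{k-1}$, with equality if
and only if $\Gcal$ is the complete $k$-graph on $m$ vertices, apart from
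isolated vertices.
\end{lemma}

H\"older's inequality, applied with the vector $(x_v^{p/k})$, gives
\[
 \rho_p(\Gcal)/k\le|\Gcal|^{1-k/p}\bigl(\rho(\Gcal)/k\bigr)^{k/p},
\]
with equality for complete $k$-graphs. So in Lemma~\ref{lem:BL} the complete
$k$-graph is also the unique maximizer of $\rho_p$.

\section{Shifting reduction and boundary-layer decomposition}
\label{sec:structure}

Throughout this section $D\ge1$. Let $\Ifr$ be the class of $t$-intersecting
subfamilies of $\binom{[n]}k$, and $\Nfr$ the class of nontrivial ones. Fix
$\Cfr\in\{\Ifr,\Nfr\}$, a family $\Fcal$ maximizing $\rho_p$ in $\Cfr$, and
an optimal vector $x$ for $\Fcal$. Label the vertices so that
$x_1\ge\cdots\ge x_n$. Weights refer to $x$ unless stated otherwise.
Extremality implies that
\begin{equation}\label{eq:extremal}
 W(\Gcal)\le W(\Fcal)\ \text{ for all }\Gcal\in\Cfr,
 \text{ with equality only if $x$ is optimal for $\Gcal$.}
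\end{equation}

\subsection{Reduction to shifted families}

The shift $S_{vw}$ replaces each edge $F$ with $w\in F$ and $v\notin F$ by
$F-w+v$, unless that set is already an edge. It preserves the
$t$-intersecting property \cite{EKR}. A family is \textit{shifted} if it is
fixed by all $S_{vw}$ with $v<w$. Shifts that destroy nontriviality are
handled below in the manner of Frankl and F\"uredi \cite{FF}.

\begin{lemma}\label{lem:shifted}
The family $\Fcal$ is a maximal $t$-intersecting family, and
$S_{vw}\Fcal=\Fcal$ whenever $x_v\ge x_w$. Consequently $\Fcal$ is shifted,
and $(v\,w)$ preserves $\Fcal$ if and only if $x_v=x_w$.
\end{lemma}

\begin{proof}
If $\Gcal\supseteq\Fcal$ is $t$-intersecting, then $\Gcal\in\Cfr$. So
$W(\Gcal)=W(\Fcal)$ and $x$ is optimal for $\Gcal$. By
Lemma~\ref{lem:optimal} all edges of $\Gcal$ have positive weight, whence
$\Gcal=\Fcal$.

Let $x_v\ge x_w$ and $\Gcal=S_{vw}\Fcal$, so that $W(\Gcal)\ge W(\Fcal)$. If
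$\Gcal\in\Cfr$, then \eqref{eq:extremal} and \eqref{eq:eigen} give
$W(\Gcal[v])=W(\Fcal[v])$. Each moved edge would add positive weight at $v$,
so $\Gcal=\Fcal$.

Suppose instead that $\Gcal\notin\Cfr$. Then $\Fcal$ is nontrivial and
$\Gcal$ is trivial. Hence there is a $(t-1)$-set $T$ avoiding $v,w$ such that
all edges of $\Gcal$ contain $T+v$, while all edges of $\Fcal$ contain $T$
and meet $\{v,w\}$. By maximality, $\Fcal$ contains every $k$-superset of
$Y=T+v+w$. By nontriviality, it has an edge avoiding $v$ and an edge avoiding
$w$. These two properties imply nontriviality and survive every shift between
two vertices outside $Y$. By the previous paragraph, $\Fcal$ is therefore
shifted on $[n]\setminus Y$. Let $Z$ consist of the first $k-t$ vertices
outside $Y$. Then $(T\cup Z)+v$ and $(T\cup Z)+w$ both lie in $\Fcal$. The
second set thus remains in $\Gcal$, although it avoids $v$, a contradiction.

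If $x_v=x_w$, then both $S_{vw}$ and $S_{wv}$ fix $\Fcal$, so $(v\,w)$
preserves $\Fcal$. The converse is in Lemma~\ref{lem:optimal}.
\end{proof}

Since $\Fcal\ne\binom{[n]}k$, the vector $x$ is not constant. Define
\[
 \ell=\max\{v:x_v=x_1\},\qquad s=\max\{v:x_v>x_n\},\qquad
 u=\ell+1,\qquad N=n-s+1 .
\]
Then $\ell\le s<n$, and $\Fcal$ is invariant under all permutations of
$[\ell]$ and of $[s+1,n]$. The \textit{trace} of an edge $F$ is $F\cap[s]$.
We have
\begin{equation}\label{eq:trace}
 |F\cap G\cap[s]|\ge t\qquad\text{for all }F,G\in\Fcal .
\end{equation}
Otherwise take a violating pair with $|F\cap G|$ minimum. There are
$w\in F\cap G$ with $w>s$, and $v\notin F\cup G$. Then $F-w+v\in\Fcal$ and
$G$ form a violating pair with smaller intersection.

\subsection{Boundary layers and exchanges}

For $\Xcal\subseteq\Fcal$, let
\begin{align*}
 \Xcal^R&=\{F-s+w:\ F\in\Xcal,\ s\in F,\ w\in[s+1,n]\setminus F\},\\
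 \Xcal^L&=\{F-v+u:\ F\in\Xcal,\ u\notin F,\ v\in F\cap[\ell]\}.
\end{align*}
The \textit{right} and \textit{left boundaries} of $\Fcal$ are
\[
 \Rcal=\{F\in\Fcal:\{F\}^R\not\subseteq\Fcal\},\qquad
 \Lcal=\{F\in\Fcal:\{F\}^L\not\subseteq\Fcal\}.
\]
By symmetry, $\Rcal^R$ and $\Lcal^L$ are disjoint from $\Fcal$. Of the
$k$-sets having a given intersection with $[s-1]$, the shifted family $\Fcal$
contains all, none, or exactly those through $s$. Hence $\Fcal\setminus\Rcal$
is invariant under permutations of $[s,n]$. In the same way,
$\Fcal\setminus\Lcal$ is invariant under permutations of $[u]$. In
particular, both boundaries are nonempty.

Call $F,G\in\Rcal$ \textit{right partners} if $|F\cap G|=t$ and
$F\cap G\subseteq[s]\subseteq F\cup G$. Call $F,G\in\Lcal$ \textit{left
partners} if $|F\cap G|=t$ and $F\cap G\subseteq[\ell]\subseteq F\cup G$.
The next lemma restates the two operations of \cite{AK,AKpush}.

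\begin{lemma}\label{lem:exchange}
The following statements hold, as do their analogues for $\Lcal$, $\Xcal^L$
and left partners.
\begin{itemize}
\item[\rm(i)] If $F\in\Rcal$, $F'\in\{F\}^R$, $G\in\Fcal$ and $|F'\cap G|<t$,
then $G\in\Rcal$ and $G$ is a right partner of $F$. Every $F\in\Rcal$ has a
right partner.
\item[\rm(ii)] Let $\Xcal,\Ycal\subseteq\Rcal$ be disjoint, and let $\Ycal$
contain all right partners of members of $\Xcal$. Then
$(\Fcal\setminus\Ycal)\cup\Xcal^R$ is $t$-intersecting.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F'=F-s+w$. Then $|F\cap G|=t$, $s\in G$ and $w\notin G$. The set
$G-s+w$ meets $F$ in $t-1$ vertices, so $G\in\Rcal$. If $y>s$ were in
$F\cap G$, the edge $F-y+w$ would meet $G$ in $t-1$ vertices. If $y<s$ were
outside $F\cup G$, the edge $F-s+y$ would do so. Thus $F$ and $G$ are right
partners.

On the left, let $F'=F-v+u$. Then $|F\cap G|=t$, $v\in G$ and $u\notin G$.
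The set $G-v+u$ shows that $G\in\Lcal$. A vertex $y>u$ in $F\cap G$ is
excluded by the edge $F-y+u$, and a vertex $y\le\ell$ outside $F\cup G$ by
the edge $F-v+y$. On either side $F'\notin\Fcal$, so a suitable $G$ exists by
maximality.

(ii) By (i), every new set meets every retained edge in at least $t$
vertices. If two new sets $F',G'$ come from $F,G\in\Xcal$, then
$|F'\cap G'|\ge|F'\cap G|$, because $s\notin F'$ on the right and $u\in F'$
on the left. Since $G$ is retained, $|F'\cap G|\ge t$.
\end{proof}

We call the operation in (ii) the \textit{exchange} $(\Xcal,\Ycal)$. The
existence of partners gives $t\le\ell\le s\le2k-t$. Define
\[
 a=k+1-\frac{s+t}2,\qquad i=\frac{\ell+t}2,\qquad b=i-t+1 .
\]
Then $a,b\ge1$, $N=2a+D$ and $u=i+b$. Split the boundaries into
\textit{layers}
\[
 \Rcal_j=\{F\in\Rcal:|F\cap[s,n]|=j\},\qquad
 \Lcal_h=\{F\in\Lcal:|F\cap[u]|=h\},
\]
where $1\le j<N$ and $1\le h<u$. Write $R_j$ and $L_h$ for their weights. The
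right partners of members of $\Rcal_j$ lie in $\Rcal_{2a-j}$, and the left
partners of members of $\Lcal_h$ lie in $\Lcal_{2i-h}$.

When $x_n>0$, put
\[
 z=x_s/x_n>1,\qquad \omega=x_1/x_u>1 .
\]
Suppose that $\Xcal\subseteq\Rcal_j$ is invariant under permutations of
$[s+1,n]$, or that $\Xcal\subseteq\Lcal_h$ is invariant under permutations of
$[\ell]$. Comparing binomial coefficients gives, respectively,
\begin{equation}\label{eq:gain}
 W(\Xcal^R)=\frac{N-j}{jz}\,W(\Xcal),\qquad
 W(\Xcal^L)=\frac{h}{(u-h)\omega}\,W(\Xcal).
\end{equation}
The factors for the middle layers $j=a$ and $h=i$ are denoted by
\[
 \kappa_R=\frac{a+D}{az},\qquad \kappa_L=\frac{i}{b\omega}.
\]
By \eqref{eq:eigen}, and by \eqref{eq:twin} applied to $\Fcal\setminus\Rcal$,
\begin{equation}\label{eq:z-full}
 z^pW(\Rcal[n])+(z^p-z)\,W\bigl((\Fcal\setminus\Rcal)[n]\bigr)\le W(\Rcal).
\end{equation}
Since $W(\Rcal_j[n])=\frac{j-1}{N-1}R_j$, it follows that
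\begin{equation}\label{eq:z}
 z^k\sum_j(j-1)R_j\le(N-1)\sum_jR_j .
\end{equation}

\subsection{Families of Hilton--Milner type}

As in \cite{AKnon}, we interpolate between $\Acal_1$ and $\Hcal$. For
$t+2\le q\le k+2$, let $\Hcal_q$ consist of the $k$-sets that contain $[t]$
and meet $[t+1,q]$, together with the $k$-sets $F$ such that $F\cap[q]=[q]-v$
for some $v\in[t]$. These families are $t$-intersecting, and they are
nontrivial for $q\le k+1$. Moreover, $\Hcal_{t+2}=\Acal_1$ and
$\Hcal_{k+1}=\Hcal$.

\begin{prop}\label{prop:short}
Suppose that some $F\in\Rcal$ has $|F\cap[s]|\le t+1$. Then either
$\Fcal\in\{\Acal_0,\Acal_1\}$, or $\Cfr=\Nfr$ and $\Fcal=\Hcal$.
\end{prop}

\begin{proof}
Assume $\Fcal\ne\Acal_0$. By maximality, some edge does not contain $[t]$. A
trace of size $t$ could be shifted to $[t]$, contradicting \eqref{eq:trace}.
So all traces have at least $t+1$ elements, and $|F\cap[s]|=t+1$. A right
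partner of $F$ has a trace of size $s-1$, so $s\ge t+2$.

Since $s\in F$, shifting shows that $[t]+v$ is a trace for every
$v\in[t+1,s]$. By \eqref{eq:trace}, an edge not containing $[t]$ has trace
$[s]-v$ with $v\in[t]$. Thus $s\le k+1$ and $\Fcal\subseteq\Hcal_s$, and
maximality gives $\Fcal=\Hcal_s$.

It remains to reach a contradiction when $s\ge t+3$ and $\Hcal_{s+1}\in\Cfr$.
Put $m=k-t$ and $g=k+2-s$. Then $1\le g\le m-1$, $N=m+g+D$ and $x_n>0$. The
right boundary consists of $\Rcal_m$, with trace $[t]+s$, and $\Rcal_g$, with
traces $[s]-v$ for $v\in[t]$.

We have $\Hcal_{s-1}=(\Fcal\setminus\Rcal_m)\cup\Rcal_g^R$. The family
$\Hcal_{s+1}$ arises from $\Fcal$ by adding the sets that meet $[s+1]$
exactly in $[t]+(s+1)$ and deleting the members of $\Rcal_g$ that avoid
$s+1$. Applying \eqref{eq:extremal} to these two families gives
\begin{equation}\label{eq:neighbours}
 \frac{m+D}{gz}R_g\le R_m,\qquad
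 \frac{g+D}{(N-1)z}R_m\le\frac{m+D}{N-1}R_g .
\end{equation}
Hence $g+D\le gz^2$.

Let $w_0=W(\Rcal_m[n])=\frac{m-1}{N-1}R_m$. Using $g\le m-1$ and
\eqref{eq:neighbours}, we obtain
\[
 R_m=\Bigl(1+\frac{g+D}{m-1}\Bigr)w_0\le(1+z^2)w_0,\qquad
 R_g-W(\Rcal_g[n])=\frac{m+D}{N-1}R_g\le zw_0 .
\]
Write $W((\Fcal\setminus\Rcal)[n])=\gamma w_0$. Then \eqref{eq:z-full} yields
\begin{equation}\label{eq:gamma}
 z^k+\gamma(z^k-z)\le1+z+z^2 .
\end{equation}
The family $\Fcal\setminus\Rcal$ has at least two traces of size $t+1$, and
at least three traces of size $t+2$ containing $[t]$. Counting the edges
through $n$ with these traces gives
\[
 \gamma\ge2+3z\,\frac{m-2}{g+D+1}.
\]

If $g=1$, then $z\ge\sqrt2$. Since $\gamma\ge2$ and $k\ge3$,
\eqref{eq:gamma} gives $3z^3\le1+3z+z^2$, which is false for such $z$.

If $g\ge2$, then $\frac{m-2}{g+D+1}\ge\frac{g-1}{(g+1)z^2}\ge\frac1{3z^2}$,
so $\gamma\ge2+1/z$. Now \eqref{eq:gamma} gives
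\[
 z^{k-2}\le\frac{z^2+3z+2}{3z^2+z}<\frac32 .
\]
But $k-2\ge g$, so $z^{k-2}\ge(1+1/g)^{g/2}\ge3/2$, a contradiction.
\end{proof}

\subsection{Concentration on the middle layers}

For the rest of this section we assume that
\begin{equation}\label{eq:long}
 |F\cap[s]|\ge t+2\qquad\text{for all }F\in\Rcal .
\end{equation}
Considering partners, we also get $|F\cap[s]|\le s-2$ for all $F\in\Rcal$.
Hence $s\ge t+4$, $k\ge a+2$ and $\Fcal\ne\Acal_0$.

\begin{lemma}\label{lem:legal}
Every right exchange produces a member of $\Cfr$, and so satisfies
$W(\Xcal^R)\le W(\Ycal)$. If $x_n>0$, the same holds for left exchanges.
\end{lemma}

\begin{proof}
Let $\Kcal=\binom{[k+1]}k$. Its members have no common vertex, so it suffices
to show that $\Kcal$ lies in $\Fcal$ and avoids the boundary in question.

An edge not containing $[t]$ can be shifted to $[k+1]-t$. An edge with at
most $t$ vertices in $[k+1]$ could be shifted to meet $[k+1]-t$ in fewer than
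$t$ vertices. So every edge has at least $t+1$ vertices in $[k+1]$, and
maximality gives $\Kcal\subseteq\Fcal$.

A member of $\Kcal$ containing $s$ has at least $s-1$ vertices in $[s]$, so
$\Kcal\cap\Rcal=\emptyset$. If $\ell\le k$, then $\Kcal^L\subseteq\Kcal$. If
$\ell>k$ and $x_n>0$, then an edge through $u$ can be shifted to $[k-1]+u$,
and symmetry gives $\Kcal^L\subseteq\Fcal$. In both cases
$\Kcal\cap\Lcal=\emptyset$.
\end{proof}

\begin{prop}\label{prop:right}
We have $t\ge2$ and $\Rcal=\Rcal_a$. Thus $s=t+2r$ and $a=k-t-r+1$ for an
integer $r$ with $2\le r\le k-t$. Moreover,
\begin{align}
 (N/a)^{1-1/k}&\le2+\frac{t-1}r,\label{eq:sym}\\
 \kappa_R&\le1+\frac{t-1}r\qquad\text{if }x_n>0,\label{eq:kappaR}\\
 z^k&\le\frac{2a+D-1}{a-1}\qquad\text{if }a\ge2.\label{eq:z-middle}
\end{align}
\end{prop}

\begin{proof}
Suppose that $\Rcal\ne\Rcal_a$. Then there are nonempty layers $\Rcal_j$ and
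$\Rcal_{j'}$ with $j<j'$ and $j+j'=2a$. In particular $a\ge3/2$, and $x_n>0$
because $j'\ge2$. The exchanges $(\Rcal_j,\Rcal_{j'})$ and
$(\Rcal_{j'},\Rcal_j)$ give
\[
 z^2\ge\frac{(j+D)(j'+D)}{jj'}>z_0^2,\qquad\text{where }z_0=1+\frac Da .
\]
Put $\sigma=z_0/z<1$. The first exchange also gives $R_{j'}\ge\sigma R_j$, so
\[
 (j-1)R_j+(j'-1)R_{j'}\ge(a-1)(\sigma R_j+R_{j'})
 \ge\sigma(a-1)(R_j+R_{j'}).
\]
Sum over all such pairs, include the middle layer if there is one, and apply
\eqref{eq:z}. We get $z_0^k\le\sigma z^k\le(N-1)/(a-1)$, contrary to
Lemma~\ref{lem:num1} with $y=a$. Therefore $\Rcal=\Rcal_a$, and $a$ is an
integer. If $a\ge2$, then $x_n>0$, and \eqref{eq:z} gives
\eqref{eq:z-middle}.

Every member of $\Rcal$ now avoids exactly $r$ vertices of $[s-1]$. So for
some $v\in[s-1]$, the family $\Xcal=\Rcal\setminus\Rcal[v]$ has weight at
least $\frac r{s-1}W(\Rcal)$. The exchange $(\Xcal,\Rcal[v])$ produces
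\[
 \Gcal=(\Fcal\setminus\Rcal)\cup\Xcal\cup\Xcal^R\in\Cfr .
\]
If $x_n>0$, it follows that $1+\kappa_R\le\frac{s-1}r=2+\frac{t-1}r$, which
is \eqref{eq:kappaR}.

For \eqref{eq:sym} we symmetrize the tail as in \cite{CLZ}. Replace each of
$x_s,\ldots,x_n$ by $\xi$, where $N\xi^p=x_s^p+(N-1)x_n^p$. The family
$\Fcal\setminus\Rcal$ is symmetric on $[s,n]$, so its weight does not
decrease, by the Maclaurin and power-mean inequalities. The number $x_s^p$
and $a-1$ copies of $(N/a)x_n^p$ have sum at most $N\xi^p$. The AM--GM
inequality therefore gives $x_sx_n^{a-1}\le(N/a)^{1/p}\xi^a$, where $0^0=1$.
So the new weight of $\Xcal\cup\Xcal^R$ is
\[
 \frac Na\cdot\frac{\xi^a}{x_sx_n^{a-1}}\,W(\Xcal)
 \ge\Bigl(\frac Na\Bigr)^{1-1/k}\frac r{s-1}\,W(\Rcal).
\]
Since $\rho_p(\Gcal)\le\rho_p(\Fcal)$, this is at most $W(\Rcal)$, which
proves \eqref{eq:sym}.

Finally, suppose that $t=1$. If $a\ge2$, then \eqref{eq:kappaR} gives
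$z\ge1+D/a$, so \eqref{eq:z-middle} contradicts Lemma~\ref{lem:num1}. If
$a=1$, then $N,k\ge3$, and \eqref{eq:sym} gives $3^{2/3}\le2$, which is
false.
\end{proof}

Inequality \eqref{eq:kappaR} limits the total mass of the last $n-s$
coordinates. This lets us control the left boundary as well.

\begin{prop}\label{prop:left}
Suppose that $x_n>0$ and $\ell\le s-2$, and put $c=r-b$. Then
$\Lcal=\Lcal_i$, the numbers $i,b,c$ are integers, and
\begin{equation}\label{eq:omega}
 \omega<1+\frac{t-1}{\min\{r,2b\}},\qquad
 \omega^k-\omega\le\Gamma:=2+\frac{a(t-1)}{(a+c)r}.
\end{equation}
In particular, $\kappa_L>1$.
\end{prop}

\begin{proof}
Note that $c\ge0$, $s-u=2c+1$ and $k=i+a+c$. Write
$\mu=\rho_p(\Fcal)x_u^p$. By \eqref{eq:kappaR},
\[
 \frac{N-1}{z^p}\le a-1+a\kappa_R\le2a-1+\frac{a(t-1)}r .
\]
Summing \eqref{eq:eigen} over $v>u$ therefore gives
\begin{equation}\label{eq:left1}
 \sum_h(k-h)L_h\le\mu\Bigl(s-u+\frac{N-1}{z^p}\Bigr)\le\mu(k-i)\Gamma .
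\end{equation}
No member of $\Lcal$ contains $u$. So \eqref{eq:eigen}, and \eqref{eq:twin}
applied to $\Fcal\setminus\Lcal$, give
\begin{equation}\label{eq:left2}
 \mu(\omega^p-\omega)=W(\Fcal[1])-\omega W(\Fcal[u])
 \le W(\Lcal[1])=\frac1\ell\sum_hhL_h .
\end{equation}

Let $\omega_0=i/b=1+(t-1)/b$ and $\sigma=\min\{1,\omega_0/\omega\}$. Consider
nonempty layers $\Lcal_h$ and $\Lcal_{h'}$ with $h'<h$ and $h+h'=2i$, if there
are any. The two exchanges between them give
\begin{equation}\label{eq:off}
 \omega^2\ge\Bigl(1+\frac{t-1}{u-h}\Bigr)\Bigl(1+\frac{t-1}{u-h'}\Bigr)
 >\omega_0^2 ,
\end{equation}
and also $L_{h'}\ge\sigma L_h$. The latter inequality implies
\[
 \frac{\sigma(hL_h+h'L_{h'})}{i}\le\sigma L_h+L_{h'}
 \le\frac{(k-h)L_h+(k-h')L_{h'}}{k-i}.
\]
Sum over these pairs and include the middle layer if there is one. With
\eqref{eq:left1} and \eqref{eq:left2}, this gives
$\sigma(\omega^p-\omega)\le i\Gamma/\ell$. Hence
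$\bar\omega=\sigma\omega=\min\{\omega,\omega_0\}$ satisfies
\begin{equation}\label{eq:bar}
 \bar\omega^k-\bar\omega\le\frac i\ell\,\Gamma\le\Gamma .
\end{equation}

Suppose first that $\ell\ge3$, and let $\omega_1=1+(t-1)/r$. Then
$\omega_1^{k-1}\ge\omega_1^{r+t-1}>e^{t-1}$. Also $e^{t-1}-1\ge1+t/\ell$,
since $t\ge2$ and $\ell\ge\max\{t,3\}$. Thus
\[
 \omega_1^k-\omega_1>\Bigl(1+\frac t\ell\Bigr)\omega_1
 >\frac i\ell(1+\omega_1)\ge\frac i\ell\,\Gamma,
\]
and so $\bar\omega<\omega_1$. If $\ell=2$, then $t=2$, $b=1$, $k\ge4$ and
$\Gamma\le5/2<(3/2)^4-3/2$, so $\bar\omega<3/2$. In both cases
\[
 \bar\omega<1+\frac{t-1}{\min\{r,2b\}}\le\omega_0 .
\]
Therefore $\omega=\bar\omega<\omega_0$. This proves \eqref{eq:omega} and
$\kappa_L>1$. It also rules out \eqref{eq:off}, so $\Lcal=\Lcal_i$. As
$\Lcal$ is nonempty, $i$ is an integer, and so are $b$ and $c$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:range}}
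\label{sec:proof}

The main remaining task is to show that the hypothesis of
Proposition~\ref{prop:left} never holds. We shall make an exchange on the
side with the larger of the two factors $\kappa_R,\kappa_L$. On either side,
its effect is estimated by the following inequality.

\begin{lemma}\label{lem:balance}
Let $A\ge B\ge1$ and $0\le q\le B$ be integers, and let $y,K>0$ satisfy
\begin{equation}\label{eq:K}
 K\ge\frac A{By},\qquad K\ge\frac{A(B+q)}{B(A+q)} .
\end{equation}
Let $w_\eta\ge0$ for the integers $-A\le\eta\le q$, and suppose that
\begin{equation}\label{eq:tails}
 K\sum_{\eta\ge\theta}w_\eta\le\sum_{\eta\le-\theta}w_\eta
 \qquad\text{for all integers }\theta\ge1 .
\end{equation}
Put $\phi(\eta)=\dfrac{A+\eta}{A+\eta+y(B-\eta)}$. Then
\begin{equation}\label{eq:balance}
 \sum_\eta w_\eta\bigl(K(1-\phi(\eta))-\phi(\eta)\bigr)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Lowering $y$ cannot increase the sum, so we may assume $y=A/(BK)$. With
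$d(\eta)=A+\eta+y(B-\eta)$, we then have
\[
 f(\eta):=K(1-\phi(\eta))-\phi(\eta)=-\frac{(A+B)\eta}{B\,d(\eta)} .
\]
The function $f$ is decreasing, because $\phi$ is increasing, and $f(0)=0$.
For $1\le\theta\le q$,
\[
 Kd(\theta)-d(-\theta)
 =(K+1)\Bigl(A+\theta-\frac{A(B+\theta)}{BK}\Bigr)\ge0,
\]
since $(B+\theta)/(A+\theta)$ is nondecreasing in $\theta$. So
$-f(\theta)\le Kf(-\theta)$. The sequence $f(-\theta)$ is nonnegative and
increasing, so summation by parts and \eqref{eq:tails} give
\[
 -\sum_{\theta\ge1}w_\theta f(\theta)
 \le K\sum_{\theta\ge1}w_\theta f(-\theta)
 \le\sum_{\theta\ge1}w_{-\theta}f(-\theta).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The families listed in (i) belong to $\Nfr$, and those in (ii) to $\Ifr$. So
it suffices to show that a maximizer $\Fcal$ in $\Cfr\in\{\Nfr,\Ifr\}$ is
isomorphic to a family on the corresponding list.

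If $D=0$, the complements of the edges form an intersecting family of
$(k-t+1)$-sets, and $n\ge2(k-t+1)$. The Erd\H{o}s--Ko--Rado theorem gives
$|\Fcal|\le\binom{n-1}{k-t}=\binom{2k-t}k$. By Lemma~\ref{lem:BL} and the
comment after it, $\Fcal\cong\binom{[2k-t]}k=\Acal_{k-t}$.

Now let $D\ge1$, and use the notation of Section~\ref{sec:structure}. By
Proposition~\ref{prop:short} we may assume \eqref{eq:long}, so
Proposition~\ref{prop:right} applies. If $x_n=0$, then
$\Fcal\subseteq\binom{[s]}k\subseteq\Acal_{k-t}$. If $\ell\ge s-1$, then
symmetry and shifting, applied to a member of $\Rcal$, show that every
$(t+r)$-subset of $[s]$ is a trace. Then \eqref{eq:trace} gives
$\Fcal\subseteq\Acal_r$. In both cases maximality finishes the proof.

We therefore assume that $x_n>0$ and $\ell\le s-2$, and derive a
contradiction. Proposition~\ref{prop:left} now applies.

\medskip\noindent\textit{Step 1: two exchanges that lose weight.}
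The right exchange $(\Rcal\setminus\Rcal[u],\Rcal[u])$ produces a family that
is symmetric on $[s,n]$. The left exchange
$(\Lcal[s],\Lcal\setminus\Lcal[s])$ produces one that is symmetric on $[u]$.
Since $x_s>x_n$ and $x_1>x_u$, Lemma~\ref{lem:optimal} shows that $x$ is
optimal for neither. By \eqref{eq:extremal},
\begin{equation}\label{eq:Delta}
\begin{aligned}
 \Delta_R&:=\kappa_RW(\Rcal\setminus\Rcal[u])-W(\Rcal[u])<0,\\
 \Delta_L&:=\kappa_LW(\Lcal[s])-W(\Lcal\setminus\Lcal[s])<0 .
\end{aligned}
\end{equation}

\medskip\noindent\textit{Step 2: cells.}
Let $M=[u+1,s-1]$, so that $|M|=2c$. Partition $\binom{[n]}k$ into
\textit{cells} according to the triple
\[
 \bigl(|F\cap[u]|,\ F\cap M,\ |F\cap[s,n]|\bigr).
\]
Recall that $k=i+c+a$. There are three kinds of cells meeting a boundary.

An \textit{$R$-cell} meets $\Rcal$ but not $\Lcal$. Its intersection with
$\Fcal$ is symmetric on $[u]$ and on $[s+1,n]$. This intersection therefore
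consists of all sets of the cell that contain $s$, and it lies in $\Rcal$.

An \textit{$L$-cell} meets $\Lcal$ but not $\Rcal$. In the same way, its
intersection with $\Fcal$ consists of all sets of the cell that avoid $u$,
and it lies in $\Lcal$.

A \textit{mixed cell} meets both boundaries. Its members have $i$ vertices in
$[u]$, $a$ vertices in $[s,n]$, and hence $c$ vertices in $M$. According to
$F\cap\{u,s\}$, it splits into four nonempty blocks
$\Bcal_s,\Bcal_\emptyset,\Bcal_{us},\Bcal_u$, whose weights are in the ratio
\[
 1:\kappa_R:\kappa_L:\kappa_R\kappa_L .
\]
Each block lies in $\Fcal$ or is disjoint from it. By shifting, if $\Bcal_u$
lies in $\Fcal$ then all four do, and if any block does then $\Bcal_s$ does.
As the cell meets both boundaries, only two possibilities remain.
\begin{itemize}
\item The cell is \textit{thin}: it meets $\Fcal$ in $\Bcal_s$, which lies in
$\Rcal\cap\Lcal$.
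\item The cell is \textit{thick}: it meets $\Fcal$ in
$\Bcal_s\cup\Bcal_\emptyset\cup\Bcal_{us}$, meets $\Rcal$ in $\Bcal_{us}$,
and meets $\Lcal$ in $\Bcal_\emptyset$.
\end{itemize}

\medskip\noindent\textit{Step 3: the contribution of the mixed cells.}
Let $P$ and $Q$ be the total weights of the blocks $\Bcal_s$ in the thick and
the thin cells, respectively. Thus $W(\Rcal\cap\Lcal)=Q$. Let $\Xcal$ be the
union of the blocks $\Bcal_{us}$ of the thick cells.

Suppose that $G$ is a right partner of some $F\in\Xcal$, and pick
$w\notin F\cup G$. Then $w>s$, and $F-s+w$ meets $G$ in $t-1$ vertices. This
set lies in the block $\Bcal_u$ of a thick cell, and hence in $\Lcal^L$. The
left version of Lemma~\ref{lem:exchange}(i) gives $G\in\Lcal$. So
$(\Xcal,\Rcal\cap\Lcal)$ is a right exchange, and
$\kappa_R\kappa_LP\le Q$. The contributions of the mixed cells to $\Delta_R$
and $\Delta_L$ are therefore, respectively,
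\begin{equation}\label{eq:mixed}
 \kappa_RQ-\kappa_LP\ge\kappa_L(\kappa_R^2-1)P,\qquad
 \kappa_LQ-\kappa_RP\ge\kappa_R(\kappa_L^2-1)P .
\end{equation}

\medskip\noindent\textit{Step 4: the case $\kappa_R\ge\kappa_L$.}
Here $\kappa_R>1$, so the mixed cells contribute nonnegatively to $\Delta_R$.
For the $R$-cells we use Lemma~\ref{lem:balance} with
\[
 (A,B,q,y,K)=(i,\ b,\ \min\{b,c\},\ \omega,\ \kappa_R).
\]
Let $w_\eta$ be the weight of the edges in $R$-cells with $|F\cap M|=c-\eta$.
These edges have $i+\eta$ vertices in $[u]$, so $-A\le\eta\le q$. Those
containing $u$ carry the fraction $\phi(\eta)$ of $w_\eta$. Hence the
$R$-cells contribute the sum in \eqref{eq:balance} to $\Delta_R$.

Two right partners together cover $M$. So for $\theta\ge1$, the members of
$\Rcal$ with $|F\cap M|\le c-\theta$ and those with $|F\cap M|\ge c+\theta$
form a right exchange. It involves no mixed cell, and it gives
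\eqref{eq:tails}. Next, $K\ge\kappa_L=A/(By)$. Finally, $b+q=\min\{2b,r\}$,
so \eqref{eq:omega} says that $y<(A+q)/(B+q)$. Thus \eqref{eq:K} holds. We
conclude that $\Delta_R\ge0$, contradicting \eqref{eq:Delta}.

\medskip\noindent\textit{Step 5: the case $\kappa_L>\kappa_R$.}
Since $\kappa_L>1$, the mixed cells contribute nonnegatively to $\Delta_L$.
For the $L$-cells we use Lemma~\ref{lem:balance} with
\[
 (A,B,q,y,K)=(a+D,\ a,\ \min\{a,c\},\ z,\ \kappa_L).
\]
Let $w_\eta$ be the weight of the edges in $L$-cells with $|F\cap M|=c+\eta$.
These edges have $a-\eta$ vertices in $[s,n]$, so $-A\le\eta\le q$. Those
avoiding $s$ carry the fraction $\phi(\eta)$ of $w_\eta$. Hence the $L$-cells
contribute the sum in \eqref{eq:balance} to $\Delta_L$.

Two left partners are disjoint on $M$. So the members of $\Lcal$ with
$|F\cap M|\ge c+\theta$ and those with $|F\cap M|\le c-\theta$ form a left
exchange, which gives \eqref{eq:tails}. Also $K>\kappa_R=A/(By)$. It remains
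to verify that
\begin{equation}\label{eq:last}
 \kappa_L\ge\frac{(a+D)(a+q)}{a(a+D+q)} .
\end{equation}
If $c=0$, the right side is $1$. So let $c\ge1$.

Suppose that $a\ge2$. We have $k=i+a+c\ge a+q+2$. Unless
$(D,a,q,k)=(1,2,2,6)$, inequality \eqref{eq:z-middle} and
Lemma~\ref{lem:num1} give $z<1+D/(a+q)$. Then already $\kappa_R$ exceeds the
right side of \eqref{eq:last}. In the exceptional case $i=2$, so $\ell=t=2$
and $b=1$. Then \eqref{eq:omega} gives $\kappa_L>4/3$, while the right side
of \eqref{eq:last} is $6/5$.

Suppose that $a=1$. Then $q=1$, $k=t+r$, and \eqref{eq:last} reads
$\kappa_L\ge2(N-1)/N$. Since $c\ge1$, we have $i/b\ge1+\frac{t-1}{r-1}$ and
$\Gamma\le2+\frac{t-1}{2r}$. So \eqref{eq:last} follows from \eqref{eq:sym},
\eqref{eq:omega} and Lemma~\ref{lem:num2}, applied with $\omega_0=i/b$.

Thus $\Delta_L\ge0$, again contradicting \eqref{eq:Delta}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:range}]
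Put $d=k-t-1\ge1$.

(i) The hypothesis implies $D\ge1$. Let $\Fcal$ be a maximizer in $\Nfr$. If
\eqref{eq:long} held, Proposition~\ref{prop:right} would give $t\ge2$,
$r\ge2$, $a\le d$ and
\[
 \frac{n-t-3}{d}=2+\frac Dd\le\frac Na\le\Bigl(\frac{t+3}2\Bigr)^{k/(k-1)},
\]
contrary to \eqref{eq:upper}. So Proposition~\ref{prop:short} applies, and
$\Fcal$ is isomorphic to $\Acal_1$ or $\Hcal$.

For $t=1$ the Wilson range is $n>2k$. For $t\ge2$ it is $n\ge(t+1)d+2t+3$. By
Bernoulli's inequality, the right side of \eqref{eq:upper} is at most
\[
 t+3+\frac{d(t+3)}2\Bigl(1+\frac{t+1}{2(d+t)}\Bigr).
\]
This is less than $(t+1)d+2t+3$ exactly when
$2(t-1)d^2+(t-3)(t+1)d+4t^2>0$. That is clear for $t\ge3$, and for $t=2$ it
is the true inequality $2d^2-3d+16>0$.

(ii) As $k\ge t+2$, the family $\Hcal$ has three classes of vertices that can
be interchanged by transpositions, while a Frankl family has two. So by
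Theorem~\ref{thm:main}(ii), $\Hcal$ is never a maximizer in $\Ifr$. It
suffices to show that neither $\Acal_0$ nor $\Acal_1$ is one. For $D=0$ we
have seen that $\Acal_{k-t}$ is the only maximizer. Unlike $\Acal_0$ and
$\Acal_1$, it has an isolated vertex.

Let $D\ge1$, and suppose that $\Acal_r$ is a maximizer in $\Ifr$ with
$r\in\{0,1\}$. Its optimal vector is positive, and is constant on $[s]$ and
on $[s+1,n]$, where $s=t+2r$. Put $z=x_s/x_n$, $m=k-t-r\ge d$ and $Y=1+D/d$.
If $z>1$, then $\Rcal=\Rcal_{m+1}$, and \eqref{eq:z} gives
$z^k\le2+(D+1)/m\le2Y$. The bound $z^k\le2Y$ is trivial if $z\le1$.

The members of $\Acal_{r+1}\setminus\Acal_r$ have $t+r-1$ vertices in $[s]$
and contain $s+1$ and $s+2$. The members of $\Acal_r\setminus\Acal_{r+1}$
have $t+r$ vertices in $[s]$ and avoid both. Hence
\[
 1\ge\frac{W(\Acal_{r+1}\setminus\Acal_r)}{W(\Acal_r\setminus\Acal_{r+1})}
 =\frac{t+r}{r+1}\cdot\frac{m}{(m+D)z}
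 \ge\frac{t+1}{(2Y)^{1+1/k}} .
\]
Since $Y=(n-k-2)/d$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Concluding remarks}

By Lemma~\ref{lem:optimal}, computing $\rho_p(\Acal_r)$ is a maximization in
one variable, and computing $\rho_p(\Hcal)$ is one in two variables. For
$p=k$ the formulas are written out in \cite{CLZ,BFLL}.
Theorem~\ref{thm:main} reduces Problem~\ref{prob} to comparing these numbers.
We do not give a closed rule for which candidate is largest. In particular,
it would be interesting to find the exact transition between the bounds
\eqref{eq:lower} and \eqref{eq:upper}.

Since $\rho_p(\Fcal)\to k|\Fcal|$ as $p\to\infty$, our theorems contain the
two inequalities of Theorem~\ref{thm:AK} as limiting cases. The assumption
$p\ge k$ was used for the positivity of optimal vectors and in the estimates
for the weight ratios. We do not know whether Theorem~\ref{thm:main} extends
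to $1<p<k$.

\appendix

\section{Two numerical estimates}\label{app}

\begin{lemma}\label{lem:num1}
Let $D\ge1$, $2a\ge3$ and $k$ be integers. Suppose that $y=a$, or that $a$
and $y$ are integers with $a\le y\le2a$. If $k\ge y+2$ and
$(D,a,y,k)\ne(1,2,4,6)$, then
\[
 \Bigl(1+\frac Dy\Bigr)^k>\frac{2a+D-1}{a-1}.
\]
\end{lemma}

\begin{proof}
By Bernoulli's inequality, the left side is
\[
 \Bigl(1+\frac1y\Bigr)^k\Bigl(1+\frac{D-1}{y+1}\Bigr)^k
 \ge D\Bigl(1+\frac1y\Bigr)^k .
\]
The right side is at most $2aD/(a-1)$. So it suffices to have
$(1+1/y)^k>2a/(a-1)$.

For $a\ge3$ we have $(1+1/y)^k>e\bigl(1+\frac1{2a}\bigr)>\frac{2a}{a-1}$,
because $(2a+1)(a-1)/a^2\ge14/9>4/e$. For $a=5/2$ use $(7/5)^5>10/3$, and for
$a=3/2$ use $(5/3)^4>6$. For $a=2$, each of $(3/2)^4$, $(4/3)^5$ and
$(5/4)^7$ exceeds $4$. This leaves only $(a,y,k)=(2,4,6)$ with $D\ge2$, where
the lemma follows from $D(5/4)^6>3D>D+3$.
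\end{proof}

\begin{lemma}\label{lem:num2}
Let $t,r\ge2$ and $N\ge3$ be integers, and put $k=t+r$ and $\tau=(t-1)/r$.
Suppose that $\omega\ge1$ and
\[
 N^{1-1/k}\le2+\tau,\qquad \omega^k-\omega\le2+\frac\tau2,\qquad
 \omega_0\ge1+\frac{t-1}{r-1}.
\]
Then $\omega_0/\omega\ge2(N-1)/N$.
\end{lemma}

\begin{proof}
Note that $\omega_0>1+\tau$. If $\omega_0\ge3$, then $Y=\omega_0/2$ satisfies
\[
 Y^k-Y\ge Y^4-Y>Y+\tfrac32>2+\tfrac\tau2 .
\]
So $\omega<Y$ and $\omega_0/\omega>2$.

Now let $\omega_0<3$. Then $\tau<2$ and $\omega^k-\omega<3$. Hence
$\omega<3/2$, and $\omega<6/5$ if $k\ge8$. For $k\ge8$ we also have
$\omega_0>N^{7/8}-1$. This exceeds $8/5$, $9/5$ and $12/5$ for $N=3$, $N=4$
and $N\ge5$, respectively. So $\omega_0/\omega$ exceeds $4/3$, $3/2$ and $2$,
respectively, as required.

Finally, let $k\le7$. From $\omega_0<3$ we get $t-1<2(r-1)$, so $(t,r)$ is
one of
\[
 (2,2),\ (3,3),\ (4,3),\ (2,3),\ (2,4),\ (2,5),\ (3,4).
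\]
The last four violate $N^{1-1/k}\le2+\tau$, because $3^{4/5}>7/3$ and
$3^{6/7}>5/2$. For the first three, the same condition forces $N=3$, because
$4^{3/4}>5/2$ and $4^{5/6}>3$. In these three cases $\omega_0\ge2$, so
$\omega_0/\omega>4/3$.
\end{proof}

\end{document}
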